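\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Fb{\bar{\mathbb F}_2}
\def\H{{\mathcal H}}
\def\Cl{{\mathcal C}}
\def\R{{\mathcal R}}
\def\N{{\mathcal N}}
\def\Oc{{\mathcal O}}
\def\rk{\mathrm{rk}}
\def\ord{\mathrm{ord}}
\def\Tr{\mathrm{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title[Frobenius eigenvalues in large genus]{Eigenvalues of Frobenius endomorphisms of hyperelliptic jacobians of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study multiplicative relations among the Frobenius eigenvalues of hyperelliptic curves of growing genus $g$ over a {\sl fixed} finite field $\F_q$. If $q$ is even, then for almost all curves all but $o(g)$ of the $g$ Frobenius angles are linearly independent over $\Q$. If $q$ is odd, then at least one third of them are independent on average. For every $q$, the error term in Weil's formula obeys a central limit theorem.
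\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an abelian variety of dimension $g$ over a finite field $\F_q$ of characteristic $p$, with Frobenius eigenvalues $\sqrt q\,e^{\pm i\varphi_1},\dots,\sqrt q\,e^{\pm i\varphi_g}$. Its {\sl rank}, also called the angle rank, is
$$\rk(X)=\dim_\Q(\Q\pi+\Q\varphi_1+\dots+\Q\varphi_g)-1 .$$
It equals $g$ exactly when the only multiplicative relations among the eigenvalues are those coming from $\alpha\bar\alpha=q$. Further relations are responsible for the exotic Tate classes on the powers of $X$. They were classified for $g\le3$ by Zarhin \cite{Z}; see \cite{LZ,DKZ} for higher dimensions. A proof that all these classes are algebraic has recently been announced \cite{O}. Our concern is how many relations there are for a typical jacobian.

The equality $\rk(X)=g$ for jacobians is the function field form of the linear independence conjecture for the zeros of $L$-functions. Kowalski \cite{K}, building on Chavdarov \cite{Ch}, proved it for most hyperelliptic curves of fixed genus as $q\to\infty$. Ahmadi and Shparlinski \cite{AS} used it to find the distribution of the error term in Weil's formula. The analogue of letting the conductor of a Dirichlet character grow is, however, to fix $q$ and let $g\to\infty$, and there those monodromy estimates give nothing. In this regime the nonvanishing at one prescribed point has been studied by Ellenberg, Li and Shusterman \cite{ELS} and by Koymans, Pagano and Shusterman \cite{KPS}. We know of no earlier result that gives, for a typical curve, a number of independent angles proportional to $g$.

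Let $\H_g$ be the set of equations of smooth hyperelliptic curves of genus $g$ over $\F_q$ of the shape
$$\begin{array}{ll}
y^2=h(x),\quad \deg h\in\{2g+1,2g+2\} &(q \text{ odd}),\\[2pt]
y^2+h(x)y=b(x),\quad \deg h\le g+1,\ \deg b\le 2g+2 &(q\text{ even}),
\end{array}$$
with the uniform probability measure. Throughout, $q$ is fixed, and {\sl almost all} means a proportion tending to $1$ as $g\to\infty$. For $C\in\H_g$ we write $\rk(C)$ for the rank of its jacobian and $L_C(T)$ for the numerator of its zeta function.

Our main result says that in characteristic $2$ the linear independence conjecture holds for $100\%$ of the zeros of $100\%$ of the curves.

\begin{thm}\label{main}
Suppose that $q$ is even, and let $\varepsilon>0$. Then almost all $C\in\H_g$ satisfy
$$\rk(C)\ge(1-\varepsilon)g .$$
\end{thm}

In odd characteristic we get a positive proportion of the zeros.

\begin{thm}\label{odd}
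Suppose that $q$ is odd, and write $d^{\circ}$ for the odd part of an integer $d$. Almost all $C\in\H_g$ satisfy
$$\rk(C)\ \ge\ \frac12\sum_{P\mid h}\bigl(\deg P-(\deg P)^{\circ}\bigr)-g^{1/4},$$
where $P$ runs over the prime factors of $h$. Consequently:
\begin{itemize}
\item[(i)] the average of $\rk(C)$ over $\H_g$ is at least $(1/3-o(1))g$;
\item[(ii)] for every $\varepsilon>0$, the proportion of $C\in\H_g$ with $\rk(C)\ge(1-\varepsilon)g$ stays bounded away from $0$ as $g\to\infty$.
\end{itemize}
\end{thm}

The next statement holds in every characteristic. Theorem \ref{main} will be deduced from its second part.

\begin{thm}\label{all}
Let $q$ be arbitrary.
\begin{itemize}
\item[(i)] For almost all $C\in\H_g$ one can discard $o(g)$ of the angles $\varphi_j$ in such a way that any $\lfloor\sqrt g\rfloor$ of the remaining ones, together with $\pi$, are linearly independent over $\Q$.
\item[(ii)] For every $\varepsilon>0$ there is $\delta>0$ such that, for almost all $C\in\H_g$, either $\rk(C)\ge(1-\varepsilon)g$ or $L_C$ has more than $\delta g$ distinct irreducible factors over $\Q_p$.
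\end{itemize}
\end{thm}

\begin{cor}\label{clt}
Put $\Delta_n(C)=q^{-n/2}\bigl(\#C(\F_{q^n})-q^n-1\bigr)$.
\begin{itemize}
\item[(i)] Let $q$ be arbitrary. For almost all $C\in\H_g$, the limiting distribution of the sequence $(\Delta_n(C)/\sqrt{2g})_{n\ge1}$ tends to the standard Gaussian law as $g\to\infty$.
\item[(ii)] Let $q$ be even. For almost all $C\in\H_g$ we have $\limsup_n\Delta_n(C)=(2-o(1))g$, so Weil's upper bound is asymptotically attained.
\end{itemize}
\end{cor}

\begin{rems}
\leavevmode
\begin{itemize}
\item Some curves must be excluded: $y^2+y=x^{2^k+1}$ for even $q$, and $y^2=x^{q^k}-x$ for odd $q$, are supersingular and have rank $0$.
\item We do not prove that almost all curves have rank exactly $g$. For odd $q$ we expect the second alternative in Theorem \ref{all}(ii) to have probability tending to $0$, which would extend Theorem \ref{main} to all $q$, but we cannot show this.
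\item Theorems \ref{main} and \ref{all}(ii) depend on the classification of finite simple groups, through the results quoted in Section \ref{groups}. No unproved hypothesis is used.
\end{itemize}
\end{rems}

The proofs use $L_C$ modulo $4$. This goes back to R\'edei's work on $4$-ranks of class groups, and our ``digits'' are function field versions of the spins of prime ideals in \cite{FIMR}. Deeper $2$-adic information, obtained by Smith's method, is used in \cite{KPS}. Treating the relations as a Galois module is an idea of \cite{Gi,LZ,K,DKZ}. Unlike Kowalski, we never determine the Galois group of $L_C$, nor even show that $L_C$ is irreducible. We prove instead that short relations are rare, and that the Galois group acts on the remaining relations through a small quotient. This leaves so few possible modules of relations that each can be excluded by the congruence.

Section \ref{ranks} fixes notation and describes a typical polynomial $h$. In Section \ref{four} we compute $L_C$ modulo $4$, and in Section \ref{random} we show that the answer is sufficiently random. Section \ref{inertia} studies the inertia group at $2$ and proves Theorem \ref{odd}. Section \ref{short} deals with short relations and Section \ref{groups} with Galois groups. Section \ref{proof} contains the proof of Theorem \ref{main}, and Section \ref{error} that of Corollary \ref{clt}.

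\section{Ranks and branch points}\label{ranks}

Implied constants may depend on $q$, and $g$ is assumed large. We write $\tau$ for the divisor function and put
$$Y=\max_{k\le 2g+2}\tau(k)=g^{o(1)}.$$
Let $W$ be the ring of Witt vectors of $\Fb$. We embed $\bar\Q$ in an algebraic closure of $W[1/2]$, whose valuation $v$ satisfies $v(2)=1$. Elements of $\Fb^*$ are identified with roots of unity of odd order.

Let $\Omega$ be the set of distinct zeros of $L=L_C$. These are the inverses of the Frobenius eigenvalues, and $\bar t=1/(qt)$ for $t\in\Omega$. A function $r:\Omega\to\Q$ is {\sl odd} if $r(\bar t)=-r(t)$. A {\sl relation} is an odd function with
$$\prod_{t\in\Omega}t^{r(t)}=1\quad\text{in }\bar\Q^*\otimes\Q .$$
The relations form a Galois-stable vector space $\R$, and $\rk(C)$ is the codimension of $\R$ in the space of odd functions.

\begin{rem}\label{family}
Let $q$ be even. The curve is the Artin--Schreier cover attached to $b/h^2$. Let $P$ be a simple prime factor of $h$, of degree $d$, and let $a$ be a root of $P$. The polar part of $b/h^2$ at $a$ is Artin--Schreier equivalent to $c/(x-a)$, where
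$$c=\bigl(h'(a)\sqrt{b(a)}+b'(a)\bigr)/h'(a)^2\in\F_{q^d},$$
and the curve is smooth above $a$ if and only if $c\ne0$. For given $h$, the restriction of $b$ to twice the divisor of $h$ on $\mathbb P^1$ is uniformly distributed. So the smoothness conditions at the different places of that divisor are independent, and each has probability $1-q^{-d}$ at a place of degree $d$.

For squarefree $h$ of degree $g+1$ the mean of $\sum_{P\mid h}q^{-\deg P}$ is bounded. By Jensen's inequality, a proportion of all pairs $(h,b)$ bounded away from $0$ lies in $\H_g$. The same is clear for odd $q$. Hence, for every $q$ and every polynomial $D$,
\begin{equation}\label{div}
\Pr(D\mid h)\ll q^{-\deg D}.
\end{equation}
\end{rem}

For a prime factor $P$ of $h$ we always write
$$d=\deg P=wm,\qquad w\text{ a power of }2,\quad m\text{ odd}.$$
Put $J=\log g\,(\log\log g)^{1/2}$.

\begin{defn}
Let $\zeta\in\Fb$ satisfy $\zeta^m=1$. Its {\sl label} is $z=\zeta$ if $q$ is even and $z=\zeta+\zeta^{-1}$ if $q$ is odd. We put $\deg z=[\F_2(z):\F_2]$. The pair $(P,\zeta)$ is {\sl good} if $P^2\nmid h$, if $\deg z\ge J$, and if $\zeta^{\deg P'}\ne1$ for every other prime factor $P'$ of $h$.

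Let $Z$ be the set of labels of good pairs and $Z_F=\{z\in Z\mid\deg z\ge F\}$. A label $z\in Z$ determines $P$, and hence $w=w(z)$. The sets $Z$ and $Z_F$ are stable under the squaring map $\sigma$.
\end{defn}

\begin{lem}\label{anatomy}
Let $F=F(g)\le g^{1/2+o(1)}$. Almost all $C\in\H_g$ have the following properties.
\begin{itemize}
\item[(a)] The polynomial $h$ has at most $(\log g)^2$ prime factors, and each has $w\le(\log g)^2$.
\item[(b)] The sum of $w$ over the pairs $(P,\zeta)$ that are not good is at most $g^{1/4}$, and $2\sum_{z\in Z}w(z)\ge 2g-g^{1/4}$.
\item[(c)] $\sum_{z\in Z_F}w(z)=g-o(g)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{div}, the expected number of prime factors of degree $d$ is $O(1/d)$. The expected number of pairs of distinct prime factors of degrees $d,d'$ is $O(1/dd')$. Markov's inequality now gives (a).

For (b) it suffices to bound the relevant means by $g^{o(1)}$. For even $q$, both $g+1-\deg h$ and the degree of the non-squarefree part of $h$ have bounded mean. The pairs that fail because of another prime $P'$ contribute
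$$\ll\sum_{d,d'}\frac{w\gcd(m,d')}{dd'}\ll(\log g)^4 .$$
If $\deg z<J$, then the order $e$ of $\zeta$ divides $2^j-1$ for some $j<2J$. By the divisor bound there are $\exp(O(J/\log J))=g^{o(1)}$ such $e$. Each contributes $\ll e\sum_{e\mid d}w/d\ll(\log g)^2$. This proves (b).

For (c) we use a theorem of Kurlberg and Pomerance \cite[Th.~1]{KP}. It says that for any function $\epsilon(d)\to0$, the order of $2$ modulo the odd part of $d$ is at least $d^{1/2+\epsilon(d)}$ for a set of integers $d$ of density one. So for all but $o(g)$ values $d\le2g+2$, the order of $2$ modulo $m$ is at least $2FY\log g$. Take such a $d$. If $\zeta$ has order $m/j$, then $\deg z\ge FY(\log g)/j$. Thus $\deg z<F$ forces $j>Y\log g$, which holds for at most $m/\log g$ elements $\zeta$. Therefore the mean of $\sum_{z\in Z\setminus Z_F}w(z)$ is $o(g)$.
\end{proof}

\section{The $L$-polynomial modulo $4$}\label{four}

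Let $P$ occur in a good pair, and let $a$ be a root of $P$. For a polynomial $D$ prime to $P$ we define $\ell_P(D)\in\F_2$ as follows. If $q$ is odd, then $\ell_P(D)=1$ exactly when $D(a)$ is a nonsquare in $\F_{q^d}$. If $q$ is even, then
$$\ell_P(D)=\Tr_{\F_{q^d}/\F_2}\bigl(c\,D'(a)/D(a)\bigr).$$
In both cases $\ell_P$ takes products to sums and depends only on $D\bmod P^2$. The {\sl digits} of $P$ are
$$\lambda_k=\ell_P(x^{q^k}-x),\qquad 1\le k<d .$$
For odd $q$, the identity $(a^{q^{d-k}}-a)^{q^k}=-(a^{q^k}-a)$ gives
\begin{equation}\label{sym}
\lambda_{d-k}=\lambda_k+\ell_P(-1).
\end{equation}
Here $\ell_P(-1)$ depends only on $q$ and $d$, and it vanishes when $d$ is even.

\begin{thm}\label{congr}
There is $\lambda_d\in\F_2$ for which $\Lambda(T)=\sum_{k=1}^d\lambda_kT^k$ has the following property. For each good pair $(P,\zeta)$, exactly $w$ zeros of $L$, counted with multiplicity, reduce to $\zeta$. They are the roots of a monic polynomial $E\in W[T]$ with
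$$E(T)\equiv T^w-\zeta^w+2\zeta^w\Lambda_\zeta(T)\pmod 4,$$
where $\Lambda_\zeta$ is the remainder of $\Lambda$ modulo $T^w-\zeta^w$.
\end{thm}

\begin{proof}
Let $S$ consist of $\infty$ and the prime factors of $h$, and let $S'=S\setminus\{P\}$. Write the quadratic character of the cover $C\to\mathbb P^1$ as $(-1)^{\ell}$. By quadratic reciprocity for odd $q$, and by Remark \ref{family} for even $q$, we have $\ell=\ell_P+\ell'$, where $(-1)^{\ell'}$ is a Galois character unramified outside $S'$.

Let $L^S(\ell)$ denote the Euler product over the places outside $S$. Comparing Euler factors gives
\begin{equation}\label{euler}
\frac{L^S(\ell)}{L^S(0)}\equiv1+2\sum_{Q\notin S}\ell(Q)\frac{T^{\deg Q}}{1-T^{\deg Q}}\pmod4 ,
\end{equation}
and the same holds for $S'$ and $\ell'$.

Let $\Oc$ be the ring of quotients $f_1/f_2$ with $f_i\in\Z[T]$, $f_2(0)=1$ and $f_2(\zeta)\not\equiv0\bmod2$. A congruence modulo $4$ between elements of $\Oc$ that holds in $\Z[[T]]$ also holds in $\Oc$. Since $(P,\zeta)$ is good, $L^{S'}(0)$ is a unit of $\Oc$, and $L^S(\ell)$ is $L$ times a unit. Moreover $L^{S'}(\ell')\in\Oc$. So, by \eqref{euler} for $S'$, the contribution of $\ell'$ to the sum in \eqref{euler} is $\ell'(P)T^d/(1-T^d)$ plus an element of $\Oc/2$.

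Next consider $\ell_P$, summed over all finite places $Q\neq P$. Adding the places in $S'$ only changes the sum by an element of $\Oc/2$. The coefficient of $T^k$ is $\ell_P(\Pi_k)$, where $\Pi_k$ is the product of the primes $Q\ne P$ of degree dividing $k$. Thus $\Pi_k=x^{q^k}-x$ if $d\nmid k$, and $\Pi_k=(x^{q^k}-x)/P$ if $d\mid k$. Since $x^{q^{k+d}}-x^{q^k}$ is divisible by $P^{q^k}$, we have $\Pi_{k+d}\equiv\Pi_k\bmod P^2$. So the coefficients have period $d$.

Altogether the sum in \eqref{euler} is $\Lambda(T)/(1-T^d)$ plus an element of $\Oc/2$, for a suitable $\lambda_d$. As $L^S(0)=(1-T^d)L^{S'}(0)$, we obtain
$$L\equiv(\text{unit})\cdot(1-T^d+2\Lambda(T))\pmod{4\Oc}.$$
Finally, $1-T^d=(T^w-\zeta^w)H(T)$ with $H\equiv-m\zeta^{-w}\bmod(T^w-\zeta^w)$. The theorem follows by Weierstrass preparation in $W[[T-\zeta]]$.
\end{proof}

For each $z\in Z$ we fix $\zeta$ with label $z$. The set $\Cl_z$ of zeros that reduce to $\zeta$ is the {\sl cluster} of $z$. The complex conjugate set $\bar\Cl_z$ consists of the zeros reducing to $\zeta^{-1}$ if $q$ is odd, and of nonunits if $q$ is even. Hence all the sets $\Cl_z$, $\bar\Cl_z$ are disjoint. For $Z'\subset Z$ we put
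$$\Omega(Z')=\bigcup_{z\in Z'}(\Cl_z\cup\bar\Cl_z).$$

We shall use two consequences of Theorem \ref{congr}. First, the product of the roots of $E$ is congruent modulo $4$ to
\begin{equation}\label{norm}
\pm\zeta^w(1+2N_z),\qquad N_z=\sum_{j=1}^m\lambda_{wj}\zeta^{wj}\in\Fb .
\end{equation}
Second, if $w\ge2$, then
\begin{equation}\label{eis}
\zeta^{-w}E(\zeta(1+u))=u^w+2(\tilde A_z+\tilde B_zu+\cdots)
\end{equation}
with coefficients in $W$, where $\tilde A_z$ and $\tilde B_z$ reduce to
$$A_z=\Lambda(\zeta),\qquad B_z=w/2+\zeta\Lambda'(\zeta).$$

\section{Distribution of the digits}\label{random}

Call a prime factor of $h$ {\sl isolated} if it is simple and no other prime factor has the same degree. The primes in good pairs are isolated. From now on we {\sl condition} on the leading coefficient of $h$, on its non-isolated prime power factors, and on the degrees of the isolated ones. These data determine $Z$, and we assume that they satisfy Lemma \ref{anatomy}. All our estimates are uniform in these data.

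After conditioning, the isolated primes are independent and uniformly distributed. For even $q$, Remark \ref{family} shows that their residues $c$ are independent and uniform in $\F_{q^d}^*$.

Put $K=d-1$ for even $q$ and $K=\lfloor(d-1)/2\rfloor$ for odd $q$. We call $\lambda_1,\dots,\lambda_K$ the {\sl free digits} of $P$.

\begin{lem}\label{bias}
If $j\ge0$ and $S$ is a nonempty subset of $\{1,\dots,K-j\}$, then the mean of $(-1)^{\sum_{k\in S}\lambda_k}$ is $O(2^{-j})$.
\end{lem}

\begin{proof}
Let $q$ be odd. The polynomial $\prod_{k\in S}(x^{q^k}-x)$ has degree at most $2q^{K-j}$. It has a simple root at each element of degree $\max S$ over $\F_q$. Weil's bound for character sums over $\F_{q^d}$ shows that the mean is $O(q^{K-j-d/2})$; the $O(q^{d/2})$ elements of proper subfields are negligible.

Let $q$ be even. Then $\sum_{k\in S}\lambda_k=\Tr(c\,\phi(a))$ with
$$\phi(x)=\sum_{k\in S}\frac1{x^{q^k}-x}.$$
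This function has a pole at each element of degree $\max S$, so it is nonzero, and it has at most $2q^{K-j}$ zeros. If $\phi(a)\ne0$, then the mean over $c$ is $O(q^{-d})$. So the total mean is $O(q^{K-j-d})$.
\end{proof}

\begin{lem}\label{anti}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Psi$ be an $\F_2$-linear map of rank $r$ in the free digits of all the primes. Then $\Psi$ takes any given value with probability at most $e^{O(\log^2g)}2^{-r/2}$.
\item[(ii)] Let $P_i$ be at most four distinct primes, and let $\Psi_i$ be a linear map from the free digits of $P_i$ onto $\F_2^{r_i}$. Put $r=\sum r_i$. Then $(\Psi_i)_i$ lies in a given subset of $\F_2^r$ of density $\rho$ with probability $\ll(2^{r/3}\rho)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose first that there is only one prime. Among the linear forms that factor through $\Psi$, those not involving the last $\lfloor r/2\rfloor$ free digits form a space of dimension at least $r/2$. By Fourier inversion on this space and Lemma \ref{bias}, the probability is $O(2^{-r/2})$. In general, put $\Psi$ in block triangular form and expose the at most $(\log g)^2$ primes one at a time.

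(ii) Let $j_i=\lceil r_i/3\rceil$. Choose a space $U_i$ of dimension $r_i-j_i$ of linear forms that factor through $\Psi_i$ and do not involve the last $j_i$ free digits. Let $\mu$ be the distribution of the projection of $(\Psi_i)_i$ to the dual of $U=\bigoplus U_i$. By Parseval's identity and Lemma \ref{bias},
$$\#U\cdot\sum_y\mu(y)^2\le\prod_i\bigl(1+O(2^{r_i-3j_i})\bigr)\ll1 .$$
The given subset projects to at most $2^r\rho$ points, and $\#U\gg2^{2r/3}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{onto}
Let $d$ be even, and let $z_1,\dots,z_j\in Z$ be labels belonging to $P$, no two of them conjugate over $\F_2$. Then there is a linear map from the free digits of $P$ onto $\prod_i\F_2(z_i)^2$ which gives the pairs $(A_{z_i},B_{z_i})$, up to adding to all of them a common element of $\F_2^2$.
\end{lem}

\begin{proof}
Put $X=T$ for even $q$ and $X=T+T^{-1}$ for odd $q$. In characteristic $2$ we have $T\,dX/dT=X$ and $T^d\equiv1\bmod(T-\zeta)^2$. By \eqref{sym}, the free digits contribute to $\Lambda\bmod(T-\zeta)^2$ a polynomial $G(X)$, which is an arbitrary polynomial of degree at most $K$ without constant term. So they contribute $(G(z),zG'(z))$ to $(A_z,B_z)$. The remaining terms come from $w/2$, from $\lambda_d$ and, for odd $q$, from $\lambda_{d/2}$. They lie in $\F_2^2$ and do not depend on $z$.

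The square of the product of the minimal polynomials of the $z_i$ has degree at most $2(m-1)$ for even $q$ and at most $m-1$ for odd $q$. In both cases this is at most $K$. Surjectivity follows from the Chinese remainder theorem.
\end{proof}

\section{Inertia at $2$}\label{inertia}

The inertia group $I$ at $2$ permutes each cluster. Let $V_z\subset\Q^{\Cl_z}$ be the space of functions with sum zero. When $w(z)\ge2$ and $A_zB_z\ne0$, we put
$$\theta_z=B_z^w/A_z^{w-1},\qquad\eta_z=A_z/B_z .$$
Then $A_z=\theta_z\eta_z^w$ and $B_z=\theta_z\eta_z^{w-1}$. Also $\theta_{z^2}=\theta_z^2$ and $\eta_{z^2}=\eta_z^2$.

\begin{lem}\label{local}
Suppose that $A_zB_z\ne0$ whenever $w(z)\ge2$. Then all zeros in $\Omega(Z)$ are simple. Suppose also that some relation supported on $\Omega(Z)$ is not constant on every cluster. Then there is a nonempty set $Z'\subset Z$ on which $w\ge2$ and $\theta$ are constant, and such that
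\begin{equation}\label{dep}
\theta\sum_{z\in Z'}\eta_z\in\F_2 .
\end{equation}
\end{lem}

\begin{proof}
In this proof $o(1)$ denotes an element of positive valuation. Let $w\ge2$. The polynomial \eqref{eis} is Eisenstein, so its roots are simple and are permuted transitively by $I$. Let $u$ be one of them. The differences $\delta=u'-u$ with the other roots $u'$ satisfy a monic equation of degree $w-1$. Its nonleading coefficients are divisible by $2$, and its constant term is $2(\tilde B_z+o(1))$. Thus
\begin{equation}\label{lead}
u^w=-2(\tilde A_z+o(1)),\qquad\delta^{w-1}=-2(\tilde B_z+o(1)).
\end{equation}
The valuation $1/(w-1)$ of $\delta$ has order $w-1$ modulo $\frac1w\Z$. Hence $\delta$ generates a tame, and so cyclic, extension of $W[1/2](u)$ of degree $w-1$. It follows that $I$ acts on $\Cl_z$ through a $2$-transitive group with cyclic point stabilizers. In particular $V_z$ is absolutely irreducible.

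If $V_z\cong V_{z'}$, then the two permutation characters agree. So a generator of a point stabilizer on $\Cl_z$ fixes a point of $\Cl_{z'}$, and $\Cl_z\cong\Cl_{z'}$ as $I$-sets.

The relations supported on $\Omega(Z)$ form an $I$-submodule of $\bigoplus_z\Q^{\Cl_z}$. By assumption it contains an irreducible submodule of $\bigoplus_zV_z$. We therefore get isomorphic $I$-sets $\Cl_{z_1},\dots,\Cl_{z_j}$ and coprime integers $n_1,\dots,n_j$ such that
$$\xi=\prod_i(t_i'/t_i)^{n_i}$$
is a root of unity. Here $t_i\ne t_i'$ are elements of $\Cl_{z_i}$ that correspond under the isomorphisms.

Write $t_i=\zeta_i(1+u_i)$ and $t_i'=\zeta_i(1+u_i+\delta_i)$. The $u_i$ are uniformizers of one and the same field. So $u_i$ is a polynomial in $u_1$ over $W$, of the form $u_i=\kappa_iu_1+O(u_1^2)$ with $\kappa_i\in W^*$. Therefore $\delta_i=(\kappa_i+o(1))\delta_1$. By \eqref{lead}, in the residue field
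$$A_{z_i}=\kappa_i^wA_{z_1},\qquad B_{z_i}=\kappa_i^{w-1}B_{z_1}.$$
Thus all $\theta_{z_i}$ have a common value $\theta$, and $\eta_{z_i}=\kappa_i\eta_{z_1}$. Moreover
$$\xi=1+\delta_1\Bigl(\sum_in_i\kappa_i+o(1)\Bigr).$$

If $\sum n_i\kappa_i\equiv0\bmod2$, then $\sum n_i\eta_{z_i}=0$. Otherwise $v(\xi-1)=1/(w-1)$. For a root of unity this forces $w=2$ and $\xi=-1$, and then \eqref{lead} gives $1=\sum n_iB_{z_i}=\theta\sum n_i\eta_{z_i}$. In both cases \eqref{dep} holds for the set of $z_i$ with $n_i$ odd.
\end{proof}

\begin{thm}\label{constant}
For almost all $C$, the zeros in $\Omega(Z)$ are simple, and every relation supported on $\Omega(Z)$ is constant on each cluster.
\end{thm}

\begin{proof}
Let $z_1,\dots,z_j$ be at most four pairwise nonconjugate labels with $w\ge2$, and put $r=2\sum\deg z_i\ge2J$. Consider a condition of density $O(2^{-3r/8})$ on the vector $(A_{z_i},B_{z_i})_i\in\prod\F_2(z_i)^2$. By Lemmas \ref{anti}(ii) and \ref{onto}, it holds with probability $O(2^{-r/48})$, which is smaller than any fixed power of $1/g$. So it suffices to cover the bad event by $g^{O(1)}$ such conditions.

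The condition $A_zB_z=0$ has density at most $2^{1-r/2}$. Suppose that it holds for no $z$, and let $Z'$, $w$, $\theta$ be as in Lemma \ref{local}. Put $f=[\F_2(\theta):\F_2]$, and let $Z''\supset Z'$ be the set of all labels with these values of $w$ and $\theta$. It is a union of orbits of $\sigma^f$, and labels in different orbits are not conjugate. The orbit of $z$ has $(\deg z)/f$ elements.

Suppose that $\#Z''\ge4$. Choose representatives $z_i$ of at most four orbits, of total size $k\ge4$. Then $r=2kf$. The condition that the $\theta_{z_i}$ are equal and lie in $\F_{2^f}$ has density at most $2^{f+kf-2kf}\le2^{-3r/8}$.

Suppose that $k=\#Z''\le3$, and choose representatives $z_i$ of all the orbits. The sum in \eqref{dep} is an $\F_{2^f}$-linear function of $(\eta_{z_i})_i\in\prod\F_2(z_i)$. It is nonzero, because distinct field automorphisms are linearly independent. So \eqref{dep} lowers the density above by a further factor $2^{1-f}$, to at most $2^{1-r/2}$.

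In either case there are $g^{O(1)}$ choices for the $z_i$, $f$ and $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Theorem \ref{constant}, the relations supported on $\Omega(Z)$ form a space of dimension at most $\#Z$. Hence
$$\rk(C)\ge\sum_{z\in Z}(w(z)-1).$$
The sum of $w-1$ over all pairs $(P,\zeta)$ is $\sum_P(d-m)$, and each label comes from two good pairs. So the stated inequality follows from Lemma \ref{anatomy}(b).

The mean number of prime factors of degree $d$ of a squarefree $h$ is $(1+o(1))/d$, uniformly for $\sqrt g\le d\le2g-2$. Since $d^\circ/d$ has mean value $\sum_{j\ge0}2^{-j-1}2^{-j}=2/3$, we get (i).

For (ii) we may assume $\varepsilon<1$. Fix a power of two $w_0\ge2/\varepsilon$. The probability that $h$ has a prime factor whose degree is divisible by $w_0$ and lies in $[(2-\varepsilon)g,2g-2]$ tends to $w_0^{-1}\log\frac2{2-\varepsilon}>0$. Such a factor gives $\rk(C)\ge(1-\varepsilon/2)^2g-g^{1/4}$, which exceeds $(1-\varepsilon)g$ for large $g$.
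\end{proof}

\section{Short relations}\label{short}

From now on we assume the conclusion of Theorem \ref{constant}. Let $r$ be an integer-valued relation supported on $\Omega(Z)$, and let $x_z\in\F_2$ be its value on $\Cl_z$ modulo $2$. We claim that
\begin{equation}\label{test}
\sum_{z\in Z}x_zN_z\in\F_4 .
\end{equation}
Indeed, let $y=\prod_z\prod_{t\in\Cl_z}t^{r(t)}\in W^*$. Then $y^2$ is a root of unity times an integral power of $q$. The roots of unity in $W$ are $\pm1$ times those of odd order. So if we write $y$ as a root of unity of odd order times $1+2\nu$, then $(1+2\nu)^2\in\Z_2$. Thus $\nu+\nu^2\in\Z_2$, and $\nu$ reduces into $\F_4$. Now \eqref{test} follows from \eqref{norm}.

We regard $\F_2^Z$ as a module over $\F_2[\sigma]$.

\begin{lem}\label{module}
Fix $x^{(1)},\dots,x^{(k)}\in\F_2^Z$, and let $\rho$ be the dimension of the $\F_2[\sigma]$-module $\N$ that they generate. The probability that they all satisfy \eqref{test} is at most $4^ke^{O(\log^2g)}2^{-\rho/2}$.
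\end{lem}

\begin{proof}
Put $m'=m-1$ and $D_j(z)=z^j$ for even $q$. Put $m'=(m-1)/2$ and $D_j(z)=\zeta^j+\zeta^{-j}$ for odd $q$. In both cases $D_j$ is a monic polynomial of degree $j$ over $\F_2$ without constant term. By \eqref{sym}, $N_z$ is the sum of $\lambda_d\in\F_2$, of a constant that is not random, and of
$$M_z=\sum_{j=1}^{m'}\lambda_{wj}D_j(z)^w .$$
The last expression involves only free digits.

Each prime has at most $m'$ labels in $Z$, and they are nonzero. By Vandermonde's determinant, the vectors $(D_j(z)^w)_z$, taken for all $j$ and all primes, span $\Fb^Z$. Therefore the linear map that sends the free digits to the function $x\mapsto\sum x_zM_z$ on $\N$ has rank at least $\rho$. Since $M_{z^2}=M_z^2$, this function is determined by its values at the $x^{(i)}$. Condition \eqref{test} leaves at most $4^k$ possibilities for these values. Now apply Lemma \ref{anti}(i).
\end{proof}

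\begin{thm}\label{sparse}
Let $F=F(g)$ be given. For almost all $C$, there is no nonzero relation supported on $\Omega(Z_F)$ with at most $F/(\log g)^3$ nonzero values.
\end{thm}

\begin{proof}
Put $s=F/(\log g)^3$. Scale such a relation so that its values are coprime integers. It gives a nonzero $x\in\F_2^{Z_F}$ with at most $s$ nonzero entries that satisfies \eqref{test}. We count the vectors $x$ of this size that generate a module of given dimension $\rho$.

Consider a $\sigma$-orbit $O\subset Z_F$ on which $x$ has $s_O>0$ nonzero entries. Along $O$, the entries of $x$ form a periodic sequence that satisfies a linear recurrence of order at most $\rho$. It cannot contain $\rho$ consecutive zeros, so $s_O\ge F/\rho$. In particular $\rho\ge(\log g)^3$.

By averaging, some window of $2\rho$ consecutive terms contains at most $2\rho s_O/F$ ones, and it contains at least one. This window determines the sequence, because the difference of two such sequences satisfies a recurrence of order at most $2\rho$. So $x$ is determined by two subsets of $Z$ of size at most $2\rho s/F$, namely the starting points of the windows and the positions of the ones in them.

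Hence there are at most $\exp(O(\rho/\log^2g))$ such vectors $x$. By Lemma \ref{module}, the probability in question is at most
$$\sum_{\rho\ge(\log g)^3}\exp\bigl(O(\rho/\log^2g+\log^2g)\bigr)\,2^{-\rho/2}=o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}(i)]
Take $F=2\sqrt g\,(\log g)^3$, and keep the angles of the zeros in $\Omega(Z_F)$. Then apply Lemma \ref{anatomy}(c) and Theorem \ref{sparse}.
\end{proof}

We also need to control short relations whose support is arbitrary. Put
$$s=g^{1/2}(\log g)^{10},\quad F_1=sY(\log g)^3,\quad F_2=2F_1(\log g)^2,\quad F_3=F_2Y\log g .$$
All of these are $g^{1/2+o(1)}$. We write $\sigma$ also for a Frobenius element at $2$ in $\mathrm{Gal}(\bar\Q/\Q)$. It maps $\Cl_z\cup\bar\Cl_z$ onto $\Cl_{z^2}\cup\bar\Cl_{z^2}$. Put $\Omega'=\Omega(Z_{F_3})$. By Lemma \ref{anatomy}(c),
\begin{equation}\label{orbits}
\#(\Omega\setminus\Omega')=o(g),\qquad\Omega'\text{ consists of at most }2g/F_3\le\sqrt g\ \text{ orbits of }\sigma .
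\end{equation}

\begin{cor}\label{span}
Let $\R_0$ be the span of the relations with at most $s$ nonzero values. Then $\dim\R_0=o(g)$ for almost all $C$.
\end{cor}

\begin{proof}
Let $V\subset\Q^\Omega$ be the largest $\sigma$-stable subspace on which all eigenvalues of $\sigma$ have order at most $F_2$. Each orbit of $\sigma$ contributes at most $F_2Y$ to $\dim V$. So \eqref{orbits} gives $\dim V\le 2g/\log g+o(g)$. We show that $\R_0\subset V$.

Suppose that a relation $r$ with at most $s$ nonzero values has a nonzero component for an eigenvalue of order $e>F_2$. Let $n$ be the order of $\sigma$ on $\Omega$. For each prime $l\mid e$, let $n_l$ be the largest divisor of $n$ that is not divisible by the $l$-part of $e$. Then
$$r'=\prod_{l\mid e}(1-\sigma^{n_l})\,r$$
is a nonzero relation with at most $Ys=F_1/(\log g)^3$ nonzero values. It vanishes on every orbit whose length is not divisible by $e$. By Lemma \ref{anatomy}(a),(b), all orbits of length greater than $F_2$ lie in $\Omega(Z_{F_1})$. This contradicts Theorem \ref{sparse} for $F=F_1$.
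\end{proof}

\section{Galois groups}\label{groups}

We use three results on finite groups, in which $c_0$ is an absolute constant.
\begin{itemize}
\item[(G1)] A group of order $n\ge3$ has a nilpotent subgroup of order at least $n^{1/(32\log\log n)}$ (Sabatini \cite[Th.~1]{Sa}, strengthening a result of Pyber).
\item[(G2)] Up to isomorphism, there are at most $n^{c_0k\log n}$ groups of order $n$ that are generated by $k$ elements (Lubotzky \cite{Lu}).
\item[(G3)] A group of order $n$ has at most $c_0n^{3/2}$ maximal subgroups (Liebeck, Pyber and Shalev \cite{LPS}).
\end{itemize}

The following lemma bounds the order of a group that acts on a space of functions with large supports.

\begin{lem}\label{small}
Let $\Gamma$ be a group of permutations of a set $\Omega$ with at most $2g$ elements. Let $U\subset\Q^\Omega$ be a $\Gamma$-stable subspace in which every nonzero function has more than $s$ nonzero values. Then the image $\bar\Gamma$ of $\Gamma$ in $\mathrm{GL}(U)$ satisfies
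$$\log\#\bar\Gamma\ll(g/s)(\log g)^3 .$$
\end{lem}

\begin{proof}
We have $\log\log\#\bar\Gamma\ll\log g$. By (G1), it suffices to prove that $\log\#\bar\Delta\ll(g/s)(\log g)^2$ for every nilpotent subgroup $\bar\Delta\subset\bar\Gamma$. Take a minimal subgroup $\Delta\subset\Gamma$ that maps onto $\bar\Delta$. The kernel of this map lies in the Frattini subgroup of $\Delta$, so $\Delta$ is nilpotent. Put
$$\Phi(\Delta)=\sum_{t\in\Omega}\log_2\#(\Delta t)\le2g\log_2(2g).$$

Suppose that $\Delta$ acts nontrivially on $U$, and choose a nontrivial irreducible $\Delta$-submodule $U_0\subset U$. The $\Delta$-orbits $O$ for which the projection $U_0\to\Q^O$ is nonzero cover more than $s$ points. Let $\Delta'$ be the stabilizer of one of these points. By Frobenius reciprocity, $\Delta'$ fixes a nonzero vector of $U_0$. Each such $\Q^O$ contains both $U_0$ and the constants, so $\Delta'$ is intransitive on $O$.

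Since $\Delta$ is the product of its Sylow subgroups, the size of each $\Delta'$-orbit in $O$ divides $\#O$. It is therefore at most $\#O/2$. Hence $\Phi(\Delta')<\Phi(\Delta)-s$, while $[\Delta:\Delta']\le2g$. After at most $2g\log_2(2g)/s$ such steps we reach a subgroup that acts trivially on $U$. This gives the required bound.
\end{proof}

\begin{lem}\label{gens}
A finite group acting on a set with $n\ge2$ elements has a subgroup with the same orbits that is generated by $O(\log n)$ elements.
\end{lem}

\begin{proof}
Let $H$ be a subgroup of the given group $G$, and suppose that $H$ has $e$ more orbits than $G$. Then at least $e$ of the $H$-orbits fill at most half of their $G$-orbit. A random element of $G$ fails to preserve such an orbit with probability at least $1/2$. So adjoining a suitable element to $H$ lowers the number of orbits by at least $e/4$. Start from the trivial subgroup and iterate.
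\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first prove Theorem \ref{all}(ii). We may assume the conclusions of Theorem \ref{constant} and Corollary \ref{span}. Suppose that $\rk(C)<(1-\varepsilon)g$ and that $L$ has at most $\delta g$ distinct irreducible factors over $\Q_p$. By Lemma \ref{anatomy}(b), $\dim\R\ge\varepsilon g-o(g)$. We shall attach to $C$ a large submodule of $\F_2^Z$ that satisfies \eqref{test} and belongs to a short list.

\smallskip
{\bf Step 1. A large module of relations.}
Let $\Gamma$ be the Galois group of $L$ over $\Q$. Choose a $\Gamma$-stable complement $\R_1$ to $\R_0$ in $\R$. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $\R_1$, and put $\bar\Gamma=\Gamma/\Gamma_0$. Every nonzero element of $\R_1$ has more than $s$ nonzero values, so Lemma \ref{small} gives
\begin{equation}\label{order}
\log\#\bar\Gamma\ll g^{1/2}(\log g)^{-7}.
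\end{equation}

Let $\R_2$ be the space of $\Gamma_0$-invariant relations supported on $\Omega'$. It contains every element of $\R_1$ that vanishes outside $\Omega'$. By \eqref{orbits} and Corollary \ref{span},
$$\dim\R_2\ge\varepsilon g/2 .$$
Let $\N\subset\F_2^{Z_{F_3}}$ be the set of vectors $x$ attached, as in Section \ref{short}, to the integer-valued elements of $\R_2$. These elements are odd and constant on clusters, so $x=0$ only if the relation is divisible by $2$. Thus $\dim\N=\dim\R_2$.

The space $\N$ is $\sigma$-stable, and all its elements satisfy \eqref{test}. Since $\F_2[\sigma]$ is a principal ideal ring and $Z_{F_3}$ has at most $\sqrt g$ orbits, $\N$ has a set of at most $\sqrt g$ generators.

\smallskip
{\bf Step 2. A description of $\N$.}
Let $\bar\Omega$ be the set of $\Gamma_0$-orbits in $\Omega$, and let $\bar\Omega'$ be the set of those contained in $\Omega'$. Let $\iota\in\bar\Gamma$ be the image of complex conjugation. Fix a valuation $\ord$ of $\bar\Q$ above $p$ with $\ord(p)=1$, and put
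$$\beta(\omega)=\sum_{t\in\omega}\ord(1/t)\qquad(\omega\in\bar\Omega).$$
If $r$ is odd and integer-valued, then $\prod t^{r(t)}$ has absolute value $1$ at every place not above $p$. By Kronecker's theorem, $\R_2$ is therefore the space of functions $r$ on $\bar\Omega$, supported on $\bar\Omega'$, such that
\begin{equation}\label{kron}
r\circ\iota=-r,\qquad\sum_{\omega}r(\omega)\beta(\gamma\omega)=0\quad\text{for all }\gamma\in\bar\Gamma .
\end{equation}

By Lemma \ref{gens}, the image in $\bar\Gamma$ of the decomposition group of $\ord$ has a subgroup $D$, generated by $O(\log g)$ elements, with the same orbits on $\bar\Omega$. By the same lemma there is a subgroup $H\subset\bar\Gamma$, generated by $O(\log g)$ elements, that contains $\sigma$, $\iota$ and $D$ and has the same orbits as $\bar\Gamma$ on $\bar\Omega\times\bar\Omega$. Then $H$ and $\bar\Gamma$ have the same commutant on $\Q^{\bar\Omega}$, so they span the same algebra. Hence it suffices to impose \eqref{kron} for $\gamma\in H$.

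Let $\Xi$ be the union of the $H$-orbits that meet the image of $\Omega'$. By \eqref{orbits} there are at most $\sqrt g$ of them. The module $\N$ is determined by the following data, taken up to isomorphism.
\begin{itemize}
\item[(1)] The group $H$, its elements $\sigma$ and $\iota$, and the generators of $D$.
\item[(2)] The $H$-set $\Xi$.
\item[(3)] The subset $\bar\Omega'\subset\Xi$ and, for one label $z$ in each $\sigma$-orbit of $Z_{F_3}$, the image $\omega_z\in\Xi$ of one element of $\Cl_z$.
\item[(4)] The restriction of $\beta$ to $\Xi$.
\end{itemize}
Indeed, \eqref{kron} recovers $\R_2$ from these data, and the entry of $x$ at $z^{2^j}$ is $r(\sigma^j\omega_z)\bmod2$.

\smallskip
{\bf Step 3. Counting the data.}
By \eqref{order} and (G2), the logarithm of the number of choices in (1) is $O(g(\log g)^{-13})$.

A subgroup of index at most $2g$ in $H$ is reached from $H$ by passing to a maximal subgroup at most $\log_2(2g)$ times. By (G3), the logarithm of the number of choices in (2) is therefore
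$$\ll\sqrt g\cdot\log g\cdot g^{1/2}(\log g)^{-7}=g(\log g)^{-6}.$$

The set $\bar\Omega'$ is a union of at most $\sqrt g$ orbits of $\sigma$. So (3) allows $\exp(O(\sqrt g\log g))$ choices.

Finally, $\beta$ is constant on the $D$-orbits, and there are at most $\delta g$ of these. The sum of $\beta$ over a $D$-orbit is the valuation of an element of $\Z_p$, so it is a nonnegative integer. These sums add up to at most $2g\,\ord(q)$. So for $\delta<1/2$, (4) allows $\exp(O(\delta\log(1/\delta)g))$ choices.

\smallskip
{\bf Step 4. Conclusion.}
We have shown that $\N$ lies in a list of at most
$$\exp\bigl(O(\delta\log(1/\delta)g)+o(g)\bigr)$$
submodules of $\F_2^Z$, and this list depends only on the data on which we conditioned. Each member of the list has dimension at least $\varepsilon g/2$ and is generated by at most $\sqrt g$ elements. By Lemma \ref{module}, a given member satisfies \eqref{test} with probability at most $2^{-\varepsilon g/4+o(g)}$. If $\delta$ is small enough in terms of $\varepsilon$ and $q$, the total probability tends to $0$. This proves Theorem \ref{all}(ii).

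\smallskip
Now let $q$ be even, so that $p=2$. Then $\sigma$ lies in a decomposition group at $p$. So the number of distinct irreducible factors of $L$ over $\Q_p$ is at most the number of orbits of $\sigma$ on $\Omega$. By \eqref{orbits} this number is $o(g)$ for almost all $C$. The second alternative in Theorem \ref{all}(ii) is thus excluded, and Theorem \ref{main} follows. \qed

\section{The error term in Weil's formula}\label{error}

\begin{proof}[Proof of Corollary \ref{clt}]
We have $\Delta_n(C)=-\sum_{j=1}^g2\cos n\varphi_j$. By the Kronecker--Weyl theorem this sequence has a limiting distribution.

(i) Split the sum into the $g'=g-o(g)$ terms kept in the proof of Theorem \ref{all}(i) and the rest. For $k\le\sqrt g$, the mean over $n$ of the $k$th power of the first part equals the $k$th moment of a sum of $g'$ independent copies of $2\cos U$, where $U$ is uniform on $[0,2\pi]$. After division by $\sqrt{2g}$, these moments tend to the Gaussian ones.

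The mean square of the second part is the sum of the squares of the multiplicities of the remaining zeros. The zeros in $\Omega(Z)$ are simple, and the others have total multiplicity at most $g^{1/4}$. So this mean square is $o(g)$, and the second part does not affect the limit.

(ii) By Theorem \ref{main}, there are $g-o(g)$ angles that are linearly independent together with $\pi$. By Kronecker's theorem there are infinitely many $n$ for which all the corresponding $n\varphi_j$ are as close as we like to $\pi$ modulo $2\pi$. The other angles contribute $o(g)$ to $\Delta_n(C)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} O. Ahmadi, I. E. Shparlinski, {\em On the distribution of the number of points on algebraic curves in extensions of finite fields}. Math. Res. Lett. {\bf 17} (2010), 689--699.

\bibitem{Ch} N. Chavdarov, {\em The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}. Duke Math. J. {\bf 87} (1997), 151--180.

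\bibitem{DKZ} T. Dupuy, K. S. Kedlaya, D. Zureick-Brown, {\em Angle ranks of abelian varieties}. Math. Ann. {\bf 389} (2024), 169--185.

\bibitem{ELS} J. S. Ellenberg, W. Li, M. Shusterman, {\em Nonvanishing of hyperelliptic zeta functions over finite fields}. Algebra Number Theory {\bf 14} (2020), 1895--1909.

\bibitem{FIMR} J. B. Friedlander, H. Iwaniec, B. Mazur, K. Rubin, {\em The spin of prime ideals}. Invent. Math. {\bf 193} (2013), 697--749.

\bibitem{Gi} K. Girstmair, {\em Linear relations between roots of polynomials}. Acta Arith. {\bf 89} (1999), 53--96.

\bibitem{K} E. Kowalski, {\em The large sieve, monodromy and zeta functions of algebraic curves, II: independence of the zeros}. Int. Math. Res. Not. (2008); arXiv:0807.2118.

\bibitem{KPS} P. Koymans, C. Pagano, M. Shusterman, {\em Chowla's non-vanishing conjecture over $\F_q(T)$}. arXiv:2609.11855.

\bibitem{KP} P. Kurlberg, C. Pomerance, {\em On the periods of the linear congruential and power generators}. Acta Arith. {\bf 119} (2005), 149--169.

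\bibitem{LZ} H. W. Lenstra, Jr., Yu. G. Zarhin, {\em The Tate conjecture for almost ordinary abelian varieties over finite fields}. In: Advances in number theory (Kingston, ON, 1991), Oxford Univ. Press, 1993, 179--194.

\bibitem{LPS} M. W. Liebeck, L. Pyber, A. Shalev, {\em On a conjecture of G. E. Wall}. J. Algebra {\bf 317} (2007), 184--197.

\bibitem{Lu} A. Lubotzky, {\em Enumerating boundedly generated finite groups}. J. Algebra {\bf 238} (2001), 194--199.

\bibitem{O} OpenAI, {\em The rational Hodge conjecture for CM abelian varieties}. Preprint, 2026, github.com/openai/math.

\bibitem{Sa} L. Sabatini, {\em Nilpotent subgroups of class $2$ in finite groups}. Proc. Amer. Math. Soc. {\bf 150} (2022); arXiv:2107.13506.

\bibitem{Z} Yu. G. Zarhin, {\em Eigenvalues of Frobenius endomorphisms of abelian varieties of low dimension}. J. Pure Appl. Algebra {\bf 219} (2015), 2076--2098.

\end{thebibliography}

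\end{document}
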